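\documentclass[final]{siamltex}

\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Per}{\operatorname{Per}}
\let\eps=\varepsilon

\begin{document}

\title{Small Ball Probabilities, MAP Estimators and Perimeter Regularisation in Bayesian Level Set Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the prior on shapes obtained by thresholding a Whittle-Mat\'ern Gaussian field of order $s>1+d/2$ on the $d$-dimensional torus. The level set function has no maximum a posteriori (MAP) estimator, and it has not been known which geometric penalty this prior represents. We prove that the shapes within volume distance $\eps$ of a smooth set $A$ have prior mass $\exp(-\eps^{-\gamma}(R(A)+o(1)))$, where $\gamma=(d-1)/(s-1/2)$ and $R(A)$ is the value of a variational problem for the level set function. The upper bound on the mass holds along arbitrary convergent sequences of centres, and is accompanied by a compactness theorem. The functional $R$ is not a function of the perimeter. However, as the correlation length tends to zero, it $\Gamma$-converges after rescaling to a multiple of $\Per(A)^{1+\gamma}$. We apply these results to binary inversion. If the radius of the balls is matched to the noise level, and first the noise and then the correlation length vanish, the centres of the most probable posterior balls accumulate at minimisers of a perimeter regularised least squares problem.
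\end{abstract}

\section{Introduction}

This paper concerns inverse problems in which the unknown is a set. The Bayesian level set method \cite{ILS16,DIS17} represents the set as
\begin{equation}\label{e:U}
  U=\{x: u(x)>0\}
\end{equation}
and gives the function $u$ a Gaussian prior. We take $u$ to be a centred field on the torus $\T^d=\R^d/\mathbb{Z}^d$ with covariance $(\tau^2-\Delta)^{-s}$. The parameter $s$ sets the smoothness and $1/\tau$ is the correlation length. The classical, non-Bayesian, treatment of such problems minimises a data misfit $\Phi(A)$ plus a multiple of the perimeter $\Per(A)$. We ask which penalty on shapes corresponds to the prior \eqref{e:U}, and whether it is the perimeter.

Priors are usually matched with penalties through MAP estimators. In infinite dimensions these are defined as limits of centres of small balls of maximal posterior mass \cite{DLSV13}. For a Gaussian prior and a sufficiently regular misfit, they minimise the misfit plus $\frac12\|u\|^2$, where $\|\cdot\|$ is the Cameron-Martin norm. This construction breaks down for \eqref{e:U}: replacing $u$ by $u/2$ reduces the norm and leaves the set unchanged. Dunbar, Dunlop, Elliott, Hoang and Stuart \cite{DDEHS20} investigated how perimeter regularisation can arise in Bayesian inversion. They obtained it as a limit of MAP objectives for a phase-field prior, and remarked that no such link is available for the level set method, because its MAP estimators do not exist. We supply this link by taking small balls in the space of shapes, with the distance $|A\sd A'|$.

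The following heuristic indicates what to expect. Let $A$ have smooth boundary, and let $h$ be positive in $A$ and negative outside. Write $u=th+v$ with $t$ large. The shift by $th$ costs $\frac12t^2\|h\|^2$ in log-probability, and the fluctuation $v$ displaces the interface by about $|v|/(t|\nabla h|)$. Thus $|U\sd A|\le\eps$ requires
\[
  \int_{\partial A}\frac{|v|}{|\nabla h|}\lesssim t\eps .
\]
This is a small ball event on a hypersurface. Its cost is of order $(t\eps)^{-\beta}$, with $\beta=(d-1)/(s-d/2)$. The amplitude of $u$ therefore matters after all, since a steep level set function holds its interface in place. The two costs balance when $t^2=\eps^{-\gamma}$, with $\gamma=(d-1)/(s-1/2)$. This suggests the functional
\begin{equation}\label{e:Rintro}
  R(A)=\inf_h\Bigl\{\frac12\|h\|^2+\kappa\Bigl(\int_{\partial A}|\nabla h|^{-\beta/(1+\beta)}\Bigr)^{1+\beta}\Bigr\},
\end{equation}
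where $h$ has the sign pattern of $A$ and $\kappa$ depends only on $d$ and $s$.

Theorem~\ref{t:ball} confirms this, including the constant: for smooth $A$,
\[
  \lim_{\eps\to0}\eps^{\gamma}\log\bbP\bigl(|U\sd A|\le\eps\bigr)=-R(A).
\]
To locate the most probable balls we must also allow irregular centres which depend on $\eps$. The same theorem bounds the mass of such balls and shows that their centres are precompact unless the mass is negligible. Proposition~\ref{p:notper} shows that $R$ is not controlled by the perimeter. Theorem~\ref{t:per} shows that, when $\tau\to\infty$, it nevertheless reduces to a multiple of $\Per^{1+\gamma}$. Theorem~\ref{t:MAP} draws the consequences for the posterior.

Three limitations should be stated. We assume $s>1+d/2$, the range in which samples are known to have finite perimeter \cite{DDEHS20}. The constant $\kappa$ is given by a variational formula, which we do not evaluate. Finally, for fixed $\tau$ we show that the limiting MAP shapes have an objective value no larger than that of any smooth set. We identify them as exact minimisers only in the limit $\tau\to\infty$.

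The material is arranged as follows:
\begin{itemize}
\item section~\ref{s:setup} fixes the notation, defines $R$ and lists the tools we use;
\item section~\ref{s:ball} proves the small ball asymptotics;
\item section~\ref{s:per} compares $R$ with the perimeter;
\item section~\ref{s:app} applies the results to binary inversion.
\end{itemize}

We now place the results in the literature. Well-posedness of the level set posterior is due to \cite{ILS16}. MAP estimators for interfaces described by finitely many parameters are constructed in \cite{DS16}. Posterior consistency for a smoothed level set parametrisation is proved in \cite{AKRT24}; arguments of that kind need only lower bounds on prior mass. The standard such bound, from a uniform norm ball around a fixed level set function, is $\exp(-C\eps^{-d/(s-d/2)})$, and its exponent is strictly larger than $\gamma$. The direct approach to a perimeter prior, by discretising the total variation, does not give the intended continuum limit \cite{LS04}. The closest result to ours is the phase-field theorem of \cite{DDEHS20}. There the prior has to be scaled with the noise level. Here the prior does not depend on the noise, and it is the radius of the balls which is scaled.

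Splitting the cost of a shifted Gaussian ball into an energy and a centred small ball term goes back to Kuelbs, Li and Linde \cite{KLL94}; see also \cite{VZ08}. Small deviation constants for fractional processes on an interval, and their dependence on a weight, were obtained in \cite{LSi05,LL05}. Orders of magnitude for multiparameter fields are in \cite{LLS06}. We need estimates of this type on hypersurfaces, uniformly over Lipschitz graphs, and we prove them as auxiliary lemmas. Our use of a correlation inequality to localise them follows Li \cite{Li99}. The block argument which gives compactness is modelled on the coarse graining used in the theory of phase coexistence \cite{BIV00}. The slicing argument of section~\ref{s:per} is familiar from phase-field limits \cite{Br98}.

\section{Set-up}\label{s:setup}

For $M>0$ and $h$ defined on $\T^d$ or $\R^d$, let $\|h\|_{s,M}=\|(M^2-\Delta)^{s/2}h\|_{L^2}$. Let $u_M$ and $Y_M$ be the centred Gaussian fields with covariance $(M^2-\Delta)^{-s}$ on $\T^d$ and $\R^d$ respectively. In both cases the Cameron-Martin norm is $\|\cdot\|_{s,M}$.

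\begin{assumption}\label{a:main}
We have $d\ge2$, $s>1+d/2$ and $\tau>0$. The level set function is $u=u_\tau$.
\end{assumption}

The law of $u$ is then a Gaussian measure on $C^1(\T^d)$. Its Cameron-Martin space $E=H^s(\T^d)$ embeds in $C^{1,\alpha}$ for some $\alpha>0$. We write $\|h\|=\|h\|_{s,\tau}$ and set
\[
  m=d-1,\quad \nu=s-\frac d2>1,\quad \beta=\frac m\nu,\quad
  q=\frac{\beta}{1+\beta}=\frac{m}{\nu+m},\quad \gamma=\frac{2\beta}{2+\beta}.
\]
Given $\eps>0$ we always put $t=\eps^{-\gamma/2}$, so that
\begin{equation}\label{e:t}
  t^2=\eps^{-\gamma}=(t\eps)^{-\beta}.
\end{equation}

Let $\cX$ be the space of measurable subsets of $\T^d$, modulo null sets, with the metric $|A\sd A'|$. Let $B^\eps(A)$ be the closed ball in $\cX$, let $\pi_0$ be the law of $U=\{u>0\}$, and put
\[
  F_\eps(A)=-\eps^\gamma\log\pi_0\bigl(B^\eps(A)\bigr).
\]
A set is \emph{smooth} if it equals $\{\varphi>0\}$ for a smooth function $\varphi$ which has $0$ as a regular value. We write $\partial^*A$ for the reduced boundary and $\cH^m$ for Hausdorff measure. Standard results on sets of finite perimeter can be found in \cite{AFP00,Ma12}.

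For a Gaussian vector $X$ and a continuous seminorm $N$, define
\[
  \Lambda(X;N)=-\log\bbE\,\e^{-N(X)} .
\]
Writing points of $\R^d$ as $(x',x_d)$, set
\begin{gather*}
  \Lambda_0(\eta,L)=-\log\bbE\exp\Bigl(-\int_{[0,L]^m}|Y_\eta(x',0)|\ud x'\Bigr),\\
  \kappa_0=\sup_{\eta>0}\,\inf_{L\ge1}\frac{\Lambda_0(\eta,L)}{L^m},\qquad
  \kappa=(1-q)\,q^\beta\,\kappa_0^{1+\beta}.
\end{gather*}
Lemma~\ref{l:trace} shows that $0<\kappa_0<\infty$.

\begin{defn}\label{d:R}
A function $h\in E$ is \emph{admissible} for $A\in\cX$ if $h\ge0$ a.e.\ on $A$ and $h\le0$ a.e.\ outside $A$. If $A$ has finite perimeter we put
\[
  I(A,h)=\int_{\partial^*A}|\nabla h|^{-q}\ud\cH^m,\qquad
  R(A)=\inf_{h\ \mathrm{admissible}}\Bigl\{\frac12\|h\|^2+\kappa\,I(A,h)^{1+\beta}\Bigr\}.
\]
Otherwise $R(A)=\infty$.
\end{defn}

If $h$ is admissible, then on $\partial^*A$ we have $h=0$ and $\nabla h=|\nabla h|\,n$, where $n$ is the inner unit normal.

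We use the following facts about centred Gaussian vectors. Here $X\preceq X'$ means that the covariance of $X$ is dominated by that of $X'$. References for (G1), (G4) and (G5) are in \cite{Bo98}.
\begin{itemize}
\item[(G1)] Anderson's inequality: $\bbE\,\e^{-N(X+z)}\le\bbE\,\e^{-N(X)}$ for every $z$. If $X\preceq X'$, then $\Lambda(X;N)\le\Lambda(X';N)$.
\item[(G2)] Royen's inequality \cite{Ro14,LM17}: $\bbP(X\in S_1\cap S_2)\ge\bbP(X\in S_1)\bbP(X\in S_2)$ for closed symmetric convex sets. Hence $\Lambda(X;N_1+N_2)\le\Lambda(X;N_1)+\Lambda(X;N_2)$.
\item[(G3)] By Jensen's inequality, $\Lambda(X;cN)\le c\Lambda(X;N)$ for $c\ge1$. By the triangle inequality, $\Lambda(X+X';N)\le\Lambda(X;N)+\Lambda(X';N)$ for independent $X,X'$.
\item[(G4)] If $h\in E$ and $S$ is a symmetric Borel set, then $\bbP(u\in h+S)\ge\e^{-\|h\|^2/2}\bbP(u\in S)$.
\item[(G5)] Closed balls of $E$ are compact in $C^1$. For closed $S\subset C^1$,
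$\limsup_{t\to\infty}t^{-2}\log\bbP(u/t\in S)\le-\inf_{S\cap E}\frac12\|h\|^2$.
\item[(G6)] De Bruijn's theorem \cite[Theorem 4.12.9]{BGT87}: if $Z\ge0$ and $-\log\bbE\,\e^{-\lambda Z}\sim K\lambda^q$ as $\lambda\to\infty$, with $0<K<\infty$, then $-\log\bbP(Z\le a)\sim(1-q)q^\beta K^{1+\beta}a^{-\beta}$ as $a\to0$.
\end{itemize}

A \emph{framed cube} is a set $B=Q\times[-r,r]$, with $Q=[-r,r]^m$, in some local orthonormal coordinates; its diameter is always less than $1/2$. Let $\Sigma$ be a compact part of a $C^1$ hypersurface, or a reduced boundary of finite measure. By Morse's covering theorem \cite{FL07}, $\cH^m$-almost all of $\Sigma$ can be covered by disjoint framed cubes, each centred at a point $x\in\Sigma$, with last axis normal at $x$, and with radius below any prescribed $r_0(x)>0$. At almost every centre, $\cH^m(\Sigma\cap B)/|Q|\to1$ as $r\to0$.

The next lemma localises the Cameron-Martin norm. A function supported in a ball of radius less than $1/2$ may be regarded as a function on either $\T^d$ or $\R^d$.

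\begin{lemma}\label{l:loc}
Let $\chi_j$ be finitely many smooth functions with disjoint compact supports. Suppose that $|\chi_j|\le1$ and $|\partial^\alpha\chi_j|\le(\theta M)^{|\alpha|}$ for $1\le|\alpha|\le\lceil s\rceil$. Then
\[
  \Bigl\|\sum_j\chi_jh_j\Bigr\|_{s,M}^2\le c(\theta)^2\sum_j\|h_j\|_{s,M}^2,\qquad
  \sum_j\|\chi_jh\|_{s,M}^2\le c(\theta)^2\|h\|_{s,M}^2,
\]
where $c(\theta)\ge1$ depends only on $\theta,d,s$, and $c(\theta)\to1$ as $\theta\to0$.

If $\psi\in C_c^\infty(\R^d)$ and the functions $\psi_j=\rho^\nu\psi((\cdot-x_j)/\rho)$ have disjoint supports, then $\|\sum_ja_j\psi_j\|^2_{s,1/\rho}\le C_\psi^2\sum_ja_j^2$.
\end{lemma}

\begin{proof}
For the integer $k=\lceil s\rceil$ we have $\|h\|_{k,M}^2=\sum_{|\alpha|\le k}c_\alpha M^{2k-2|\alpha|}\|\partial^\alpha h\|_{L^2}^2$ with constants $c_\alpha\ge1$. The Leibniz rule and the disjointness of the supports give the first two inequalities at order $k$, with $c(\theta)=1+C(\theta+\theta^k)$. At order $0$ they hold with constant $1$. The spaces are weighted $L^2$ spaces on the Fourier side, so interpolation gives order $s$. Similarly, the map $a\mapsto\sum a_j\psi_j$ has norm at most $C\rho^{s-k}$ at order $k$ and $C\rho^s$ at order $0$.
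\end{proof}

Let $Y^j_M$ be independent copies of $Y_M$, let $\xi_j$ be independent standard normal variables, and let $X_M$ denote either $u_M$ or $Y_M$. In terms of covariances the lemma says that
\begin{equation}\label{e:dom}
  \sum_j\chi_jY_M^j\preceq c(\theta)X_M,\qquad \chi_1u_M\preceq c(\theta)Y_M,\qquad
  \sum_j\xi_j\psi_j\preceq C_\psi X_{1/\rho}.
\end{equation}
Also $X_{M'}\preceq X_M$ when $M'\ge M$.

\section{Small balls in the space of shapes}\label{s:ball}

This section is devoted to the following result. In parts (i) and (ii), $\eps$ tends to zero along an arbitrary sequence.

\begin{theorem}\label{t:ball}
Let Assumption~\ref{a:main} hold.
\begin{itemize}
\item[i)] If $F_\eps(A_\eps)$ is bounded, then $\{A_\eps\}$ has a subsequence which converges in $\cX$.
\item[ii)] If $A_\eps\to A$ in $\cX$, then $\liminf F_\eps(A_\eps)\ge R(A)$.
\item[iii)] If $A$ is smooth, then $\lim_{\eps\to0}F_\eps(A)=R(A)$.
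\end{itemize}
\end{theorem}

Three lemmas precede the proof. The first two concern the values of $u$ on a hypersurface. The third deals with interfaces about which no regularity is known.

We begin with two observations. The field $Y_M$ is invariant under rigid motions, and $Y_M(\rho\,\cdot)$ has the law of $\rho^\nu Y_{M\rho}$. Given $\lambda,\eta>0$, put
\begin{equation}\label{e:scale}
  \rho=\lambda^{-1/(\nu+m)},\qquad M=\eta/\rho,\qquad\text{so that }\rho^{-m}=\lambda^q .
\end{equation}
For $D\subset\R^m$ and a Lipschitz function $g$, let $N_{g,D}(v)=\int_D|v(x',g(x'))|\ud x'$. Then
\begin{equation}\label{e:scale2}
  \Lambda(Y_M;\lambda N_{g,D})=\Lambda(Y_\eta;N_{\tilde g,D/\rho}),\qquad \tilde g=\rho^{-1}g(\rho\,\cdot),
\end{equation}
and $\tilde g$ has the same Lipschitz constant as $g$.

Next, $\bbE|Y_\eta(x)-Y_\eta(y)|\le C_\eta|x-y|$, and $|\e^{-a}-\e^{-b}|\le|a-b|$ for $a,b\ge0$. Hence, for fixed $\eta$ and $L$,
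\begin{equation}\label{e:cell}
  \Lambda(Y_\eta;N_{g,D})\to\Lambda_0(\eta,L)\quad\text{as }\delta\to0,
\end{equation}
uniformly over axis-parallel cubes $D$ of side $L$ and $\delta$-Lipschitz functions $g$.

\begin{lemma}\label{l:graph}
For every $\kappa'<\kappa_0$ there is $\delta>0$ with the following property. If $B_i=Q_i\times[-r_i,r_i]$ are finitely many disjoint framed cubes and $w_i>0$, then
\[
  \liminf_{\lambda\to\infty}\lambda^{-q}\inf_{(g_i)}\Lambda\Bigl(u;\lambda\sum_iw_iN_{g_i,Q_i}\Bigr)\ge\kappa'\sum_iw_i^q|Q_i| .
\]
The infimum is over all $\delta$-Lipschitz functions $g_i\colon Q_i\to[-r_i,r_i]$.
\end{lemma}

\begin{proof}
Choose cut-offs with disjoint supports which equal $1$ on the cubes $B_i$. For $M_0\ge\tau$, \eqref{e:dom}, (G1), (G3) and independence give
\[
  \Lambda\Bigl(u;\lambda\sum_iw_iN_{g_i,Q_i}\Bigr)\ge c(\theta)^{-1}\sum_i\Lambda(Y_{M_0};\lambda w_iN_{g_i,Q_i}),
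\]
where $\theta\to0$ as $M_0\to\infty$. It is therefore enough to treat one cube, with $w=1$ and with $Y_{M_0}$ in place of $u$, provided that $\delta$ does not depend on the cube or on $M_0$.

Fix $\eta$ with $f:=\inf_{L\ge1}L^{-m}\Lambda_0(\eta,L)>\kappa'$, and use the notation \eqref{e:scale}. For large $\lambda$ we have $Y_M\preceq Y_{M_0}$. By \eqref{e:scale2} it suffices to bound $\Lambda(Y_\eta;N_{\tilde g,Q/\rho})$ from below.

Let $L,\ell\ge1$. Pack $Q/\rho$ with $(1-o(1))|Q|\lambda^q(L+2\ell)^{-m}$ cubes of side $L+2\ell$, and let $D_j=a_j+[0,L]^m$ be the concentric cubes of side $L$. Take $0\le\chi\le1$ compactly supported in $(-\ell,L+\ell)^m\times\R$, equal to $1$ on $[0,L]^m\times[-1,1]$, and with $|\partial^\alpha\chi|\le(C/\ell)^{|\alpha|}$ for $|\alpha|\le\lceil s\rceil$. Its translates $\chi_j$ by the vectors $(a_j,\tilde g(a_j))$ have disjoint supports. If $\delta L\sqrt m\le1$, then $\chi_j=1$ on the graph of $\tilde g$ over $D_j$. By \eqref{e:dom} and independence,
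\[
  \Lambda(Y_\eta;N_{\tilde g,Q/\rho})\ge c\bigl(C/(\ell\eta)\bigr)^{-1}\sum_j\Lambda(Y_\eta;N_{\tilde g,D_j}).
\]
By \eqref{e:cell}, each summand is at least $fL^m-1$ when $\delta$ is small. The result follows on choosing first $\ell$ large, then $L$ large, and then $\delta$ small.
\end{proof}

\begin{lemma}\label{l:trace}
We have $0<\kappa_0<\infty$. If $\Gamma\subset\T^d$ is a non-empty smooth closed hypersurface and $w$ is a positive continuous function on it, then as $a\to0$
\[
  -\log\bbP\Bigl(\int_\Gamma w|u|\ud\cH^m\le a\Bigr)\sim\kappa\Bigl(\int_\Gamma w^q\ud\cH^m\Bigr)^{1+\beta}a^{-\beta}.
\]
\end{lemma}

\begin{proof}
For compact $K\subset\Gamma$ write $N_K(v)=\int_K|v|\ud\cH^m$.

1) We first prove a crude bound. Let $v$ have covariance $(\tau^2-\Delta)^{-s'}$ with $s'\ge s$, and put $q'=m/(s'-d/2+m)$. By the trace theorem and Weyl's law on $\Gamma$, the restriction map $H^{s'}(\T^d)\to L^2(\Gamma)$ has singular values $s_n\le Cn^{-(s'-1/2)/m}$. Using $|v|\le b/2+v^2/(2b)$ we obtain
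\[
  \Lambda(v;\lambda N_\Gamma)\le Cb\lambda+\frac12\sum_n\log(1+\lambda s_n^2/b)\le Cb\lambda+C(\lambda/b)^{m/(2s'-1)} .
\]
The choice $b=\lambda^{q'-1}$ gives
\begin{equation}\label{e:crude}
  \Lambda(v;\lambda N_\Gamma)\le C\lambda^{q'}\qquad(\lambda\ge1).
\end{equation}
Comparing the case $s'=s$, for a flat $\Gamma$, with Lemma~\ref{l:graph} shows that $\kappa_0<\infty$.

For positivity, take $\psi$ supported in $(0,1)^m\times\R$ with $\psi(\cdot,0)\not\equiv0$, and consider its translates by $\mathbb{Z}^m\times\{0\}$. The last relation in \eqref{e:dom}, with $\rho=1$, gives $\Lambda_0(1,L)\ge c\lfloor L\rfloor^m$ for some $c>0$.

2) We now show that, for compact $K\subset\Gamma$,
\begin{equation}\label{e:upK}
  \limsup_{\lambda\to\infty}\lambda^{-q}\Lambda(u;\lambda N_K)\le\kappa_0\cH^m(K).
\end{equation}
Fix $\eta,\omega>0$ and use the notation \eqref{e:scale}. For large $\lambda$ we may write $u=u_M+v_M$ with independent summands. For $x\ge0$,
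\[
  (\tau^2+x)^{-s}-(M^2+x)^{-s}\le sM^2(\tau^2+x)^{-s-1}.
\]
Hence $v_M\preceq\sqrt s\,Mv$, where $v$ is as in step 1 with $s'=s+1$. By \eqref{e:crude},
\[
  \Lambda(v_M;\lambda N_K)\le C(M\lambda)^{q'}=C\eta^{q'}\lambda^q,
\]
with $C$ independent of $\eta$.

To treat $u_M$, choose $L$ with $\Lambda_0(\eta,L)<(\kappa_0+\omega)L^m$. Choose $\delta\le\omega$ so that the left side of \eqref{e:cell} also stays below $(\kappa_0+\omega)L^m$. Write $K$ as a finite union of compact sets $K_j$ with null overlaps, so small that each is the graph of a $\delta$-Lipschitz function $g_j$ over a compact set $D_j$, in suitable coordinates. Extend $g_j$ to $\R^m$ with the same Lipschitz constant. Apply the second relation in \eqref{e:dom} with a fixed cut-off equal to $1$ on $K_j$. Since $M\to\infty$, this gives
\[
  \Lambda(u_M;\lambda N_{K_j})\le(1+\omega+o(1))\,\Lambda(Y_M;\lambda N_{g_j,D_j}).
\]
The set $D_j/\rho$ is covered by $(|D_j|+o(1))\lambda^qL^{-m}$ grid cubes of side $L$, and $|D_j|\le\cH^m(K_j)$. By \eqref{e:scale2}, (G2) and (G3), the left side of \eqref{e:upK} is therefore at most
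\[
  (1+\omega)(\kappa_0+\omega)\cH^m(K)+C\eta^{q'} .
\]
Letting $\omega,\eta\to0$ proves \eqref{e:upK}.

3) Let $N(v)=\int_\Gamma w|v|\ud\cH^m$. Divide $\Gamma$ into small compact pieces with null overlaps, and replace $w$ by its maximum on each. Then (G2) and \eqref{e:upK} give $\limsup\lambda^{-q}\Lambda(u;\lambda N)\le\kappa_0\int_\Gamma w^q$.

Conversely, cover most of $\Gamma$ by finitely many small disjoint framed cubes tangent to it, and replace $w$ by its minimum in each. Lemma~\ref{l:graph} gives the matching lower limit. The assertion now follows from (G6).
\end{proof}

\begin{lemma}\label{l:block}
Let $\Omega\subset\T^d$ be open, let $\sigma,K>0$, and suppose that along a sequence $\eps\to0$
\[
  \bbP\Bigl(|U\sd A_\eps|\le\eps,\ \sup_\Omega|\nabla u|\le\sigma t\Bigr)\ge\e^{-Kt^2}.
\]
If $\Omega=\T^d$, then $\{A_\eps\}$ has a convergent subsequence. For any $\Omega$, if $A_\eps\to A$ then $\Per(A;\Omega)\le p(\sigma)$. Here $p(\sigma)<\infty$ depends only on $\sigma,K,d,s$, and $p(\sigma)\to0$ as $\sigma\to0$.
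\end{lemma}

\begin{proof}
Divide $\T^d$ into cells of side $\rho=1/\lceil(t\eps)^{-1/\nu}\rceil$. By \eqref{e:t} and $\nu>1$, we have $\rho^\nu\sim t\eps$, $\rho^{-m}\ge t^2$ and $\eps/\rho\to0$. A \emph{block} is a cube of side $2\rho$ made of $2^d$ cells. For $0<\theta<1/2$, call a block $P\subset\Omega$ \emph{$\theta$-mixed} if
\[
  \theta\le|A_\eps\cap P|/|P|\le1-\theta .
\]
Let $N_\theta$ be the number of such blocks.

1) We bound $N_\theta$. Select $N\ge7^{-d}N_\theta$ mixed blocks whose concentric open cubes of side $4\rho$ are disjoint, and put $n=N\rho^m$. Let $\psi_P$ be rescaled translates of one bump function, as in Lemma~\ref{l:loc}, supported in these larger cubes and equal to $\rho^\nu$ on $P$. By \eqref{e:dom}, for small $\eps$ we may write
\[
  u=u'+c_0\sum_P\xi_P\psi_P .
\]
Here the $\xi_P$ are independent standard normal variables, independent of $u'$, and $c_0=c_0(d,s)>0$. On each selected block $\nabla u=\nabla u'$. We condition on $u'$, and may assume that $|\nabla u'|\le\sigma t$ on these blocks.

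The volume $|U\cap P|$ is a non-decreasing function $V_P(\xi_P)$. Let $z\le\theta|P|/2$, and suppose that $\xi<\xi'$ both satisfy $\bigl|V_P-|A_\eps\cap P|\bigr|\le z$. Every intermediate superlevel set of $u'$ then fills a fraction of $P$ between $\theta/2$ and $1-\theta/2$. By the relative isoperimetric inequality, its perimeter in $P$ is at least $c_\theta\rho^m$. The coarea formula gives
\[
  2z\ge V_P(\xi')-V_P(\xi)\ge\frac{c_\theta\rho^m\,c_0\rho^\nu(\xi'-\xi)}{\sigma t}.
\]
Thus the conditional probability that $|(U\sd A_\eps)\cap P|\le z$ is at most $C_\theta\sigma z/(\eps\rho^m)$. These events are conditionally independent.

Let $n_\theta(\sigma)>0$ be the solution of $x\log(x/(8C_\theta\sigma))=2K$. It tends to $0$ with $\sigma$. Suppose that $n>n_\theta(\sigma)$, and take $z=2\eps/N$. Since $\eps/\rho\to0$, we have $z\le\theta|P|/2$ for small $\eps$. If $|U\sd A_\eps|\le\eps$, then at least half of the selected blocks have error at most $z$. Hence
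\[
  \e^{-Kt^2}\le2^N(2C_\theta\sigma/n)^{N/2}=(8C_\theta\sigma/n)^{N/2}.
\]
Since $N\ge nt^2$, this contradicts $n>n_\theta(\sigma)$. We conclude that $N_\theta\rho^m\le7^dn_\theta(\sigma)$ for small $\eps$.

2) Let $\tilde A_\eps$ be the union of the cells which are at least half filled by $A_\eps$. Let $\Omega'$ be open with closure in $\Omega$. Suppose that two cells share a face meeting $\Omega'$, and that exactly one of them belongs to $\tilde A_\eps$. For small $\eps$, any block containing both is $\theta_0$-mixed, with $\theta_0=2^{-d-1}$. Therefore
\[
  \Per(\tilde A_\eps;\Omega')\le C_d\,n_{\theta_0}(\sigma)=:p(\sigma).
\]
A cell meeting $\Omega'$ in which both phases fill a fraction at least $\theta$ lies in a $2^{-d}\theta$-mixed block. By step 1 such cells have total volume $O(\rho)$. Thus $\limsup|(\tilde A_\eps\sd A_\eps)\cap\Omega'|\le\theta$ for every $\theta$, and the limit is $0$. Both assertions follow from the compactness and lower semicontinuity theorems for sets of finite perimeter.
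\end{proof}

\begin{proof}({\em of Theorem~\ref{t:ball}})
i) Let $F_\eps(A_\eps)\le K-1$. By (G5) there is $\sigma$ such that $\bbP(\sup|\nabla u|>\sigma t)\le\e^{-Kt^2}$ for small $\eps$. Lemma~\ref{l:block} then applies with $\Omega=\T^d$.

ii) Passing to a subsequence, we may assume that $F_\eps(A_\eps)\to F<\infty$. For open $\cV\subset C^1$ consider the event
\[
  G_\eps(\cV)=\{u/t\in\cV,\ |U\sd A_\eps|\le\eps\}.
\]
There is $h\in E$ such that every neighbourhood $\cV$ of $h$ in $C^1$ satisfies
\begin{equation}\label{e:h}
  \liminf\,-t^{-2}\log\bbP\bigl(G_\eps(\cV)\bigr)\le F .
\end{equation}
Otherwise, cover the compact set $\{\frac12\|h\|^2\le F+1\}$ by finitely many neighbourhoods for which \eqref{e:h} fails. Applying (G5) to the complement of their union would give $\liminf F_\eps(A_\eps)>F$.

The function $h$ is admissible for $A$. Indeed, suppose that $h>\delta>0$ on a set of positive measure outside $A$. If $\cV$ is the open ball of radius $\delta$ about $h$, then $G_\eps(\cV)$ is empty for small $\eps$, contradicting \eqref{e:h}. The other sign is treated in the same way.

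Next we apply Lemma~\ref{l:block} with $K=F+1$, $\Omega=\{|\nabla h|<\sigma/2\}$ and a subsequence given by \eqref{e:h}. Large $\sigma$ shows that $\Per(A)<\infty$. Letting $\sigma\to0$ shows that $\cH^m(\partial^*A\cap\{\nabla h=0\})=0$. Hence almost all of $\partial^*A$ lies in the $C^1$ hypersurface
\[
  \Sigma=\{h=0,\ \nabla h\ne0\}.
\]
If $\Sigma$ is empty, then $\Per(A)=0$ and $R(A)=0$. Otherwise it suffices to prove that
\begin{equation}\label{e:goal}
  F\ge\frac12\|h\|^2+\kappa W^{1+\beta}\qquad\text{whenever }0<W<\int_\Sigma|\nabla h|^{-q}\ud\cH^m .
\end{equation}

Fix $0<\kappa'<\kappa_0$ and $0<\omega<\|h\|$. Take $\delta$ from Lemma~\ref{l:graph} and put $\delta_1=\min(\delta,\omega,1)/(8\sqrt d)$. Choose finitely many disjoint framed cubes $B_i$, with centres $x_i\in\Sigma$ and last axis $e_i$, such that $\nabla h(x_i)=\sigma_ie_i$ with $\sigma_i>0$ and
\[
  |\nabla h-\sigma_ie_i|\le\delta_1\sigma_i\ \text{ on }B_i,\qquad \sum_i\sigma_i^{-q}|Q_i|\ge W .
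\]
Choose also a continuous linear functional $\ell$ on $C^1$ with $\bbE\,\ell(u)^2=1$ and $\ell(h)>\|h\|-\omega$. Let $\cV$ be the set of $v\in C^1$ such that, for all $i$,
\[
  |\nabla v-\sigma_ie_i|<2\delta_1\sigma_i\ \text{ on }B_i,\qquad |v(x_i)|<\delta_1\sigma_ir_i,\qquad \ell(v)>\|h\|-\omega .
\]
This is a neighbourhood of $h$. Every $v\in\cV$ is negative on the bottom face of $B_i$ and positive on the top face. So $\{v>0\}\cap B_i=\{x_d>g_i(x')\}$ for a $\delta$-Lipschitz function $g_i\colon Q_i\to[-r_i,r_i]$.

For $x'\in Q_i$, let $r_i-y_i(x')$ be the length of the part of $\{x'\}\times[-r_i,r_i]$ which lies in $A_\eps$. On $G_\eps(\cV)$ the graphs $g_i$ of $u/t$ satisfy
\[
  \sum_i\int_{Q_i}|g_i-y_i|\ud x'\le\eps .
\]
We may assume that $G_\eps(\cV)$ is not empty. Fix one of its elements and let $g_i^0$ be its graphs. These depend on $\eps$ but are not random. For any $u\in G_\eps(\cV)$ we have $\sum_i\int|g_i^0-g_i|\le2\eps$. The mean value theorem gives
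\[
  \frac{u(x',g_i^0(x'))}{\sigma_it}=(1+\theta_i(x'))\bigl(g_i^0(x')-g_i(x')\bigr),\qquad|\theta_i|\le2\delta_1 .
\]
Define elements of $\bigoplus_iL^1(Q_i)$ by
\[
  Tv=\bigl(\sigma_i^{-1}v(\cdot,g_i^0(\cdot))\bigr)_i,\qquad z=t\,(g_i^0-y_i)_i .
\]
It follows that on $G_\eps(\cV)$
\begin{equation}\label{e:lin}
  \|Tu-z\|_1\le(1+4\delta_1)t\eps\le(1+\omega)t\eps,\qquad \ell(u)>t(\|h\|-\omega).
\end{equation}

Write $u=u'+\xi k$, where $\xi=\ell(u)$, $k=\bbE[\xi u]$ and $u'$ is independent of $\xi$. Put $N(v)=\|Tv\|_1$. We condition on $\xi$ in \eqref{e:lin} and use Markov's inequality, followed by (G1) for the vector $Tu'$. For every $\lambda>0$ this gives
\[
  -\log\bbP\bigl(G_\eps(\cV)\bigr)\ge\frac{t^2}2(\|h\|-\omega)^2+\Lambda(u';\lambda N)-\lambda(1+\omega)t\eps .
\]
Since $N(k)$ is bounded uniformly in $\eps$, (G3) gives $\Lambda(u';\lambda N)\ge\Lambda(u;\lambda N)-O(\log\lambda)$.

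Take $\lambda=bt^{2/q}$ with $b>0$. Then $\lambda^q=b^qt^2$, and $\lambda t\eps=bt^2$ by \eqref{e:t}. Lemma~\ref{l:graph} and \eqref{e:h} yield
\[
  F\ge\frac12(\|h\|-\omega)^2+\kappa'Wb^q-(1+\omega)b .
\]
The maximum over $b$ of the last two terms is $(1-q)q^\beta(\kappa'W)^{1+\beta}(1+\omega)^{-\beta}$. Letting $\omega\to0$ and $\kappa'\to\kappa_0$ proves \eqref{e:goal}.

iii) By part ii) we need only bound $\limsup F_\eps(A)$. If $A$ is $\emptyset$ or $\T^d$, then $\bbP(U=A)>0$ and the limit is $0$. Otherwise let $A=\{\varphi>0\}$ and $\Gamma=\partial A$, and let $h$ be admissible.

For $\eta>0$ the function $h+\eta\varphi$ is admissible, and its gradient on $\Gamma$ is at least as large as that of $h$. We may therefore assume that $h\ne0$ off $\Gamma$ and $\nabla h\ne0$ on $\Gamma$.

Fix $\delta<1/4$. Use coordinates $x+rn(x)$, $x\in\Gamma$, on a tubular neighbourhood so thin that the Jacobian is at most $1+\delta$ and $\partial_rh\ge(1-\delta)|\nabla h(x)|$. There is $\delta'>0$ such that, whenever $\|v\|_{C^1}\le\delta'$, the function $h+v$ has the sign of $h$ outside this neighbourhood and satisfies $\partial_r(h+v)\ge(1-2\delta)|\nabla h(x)|$ inside it. Integrating along the normals, we find that
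\[
  |\{h+v>0\}\sd A|\le\frac{1+\delta}{1-2\delta}\,N(v),\qquad N(v):=\int_\Gamma\frac{|v|}{|\nabla h|}\ud\cH^m .
\]
Hence $U\in B^\eps(A)$ whenever $u-th$ belongs to the symmetric convex set
\[
  \{N\le(1-4\delta)t\eps\}\cap\{\|\cdot\|_{C^1}\le\delta't\}.
\]
By (G4) and (G2),
\[
  \pi_0(B^\eps(A))\ge\e^{-t^2\|h\|^2/2}\,\bbP\bigl(N(u)\le(1-4\delta)t\eps\bigr)\,\bbP\bigl(\|u\|_{C^1}\le\delta't\bigr).
\]
The last factor tends to $1$. Lemma~\ref{l:trace} and \eqref{e:t} give
\[
  \limsup_{\eps\to0}F_\eps(A)\le\frac12\|h\|^2+\kappa\,I(A,h)^{1+\beta}(1-4\delta)^{-\beta}.
\]
It remains to let $\delta\to0$ and to optimise over $h$.
\end{proof}

\section{The Shape Functional and the Perimeter}\label{s:per}

From now on we write $R_\tau$ for $R$. We compare it with the perimeter, first for fixed $\tau$ and then as $\tau\to\infty$.

\subsection{Fixed Correlation Length}

The prior penalises small oscillations of the interface which the perimeter does not detect.

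\begin{proposition}\label{p:notper}
For $n\ge2$ let $g_n(x_1)=(n\log n)^{-1}\sin(2\pi nx_1)$ and
\[
  A_n=\{x\in\T^d:\sin2\pi(x_d-g_n(x_1))>0\}.
\]
Then $\Per(A_n)\to2$, but $R_\tau(A_n)\to\infty$ for every fixed $\tau$.
\end{proposition}

\begin{proof}
The first claim holds because $g_n'\to0$ uniformly. Suppose that $R_\tau(A_n)$ is bounded along a subsequence. Then there are admissible $h_n$, bounded in $C^{1,\alpha}$, with $I(A_n,h_n)$ bounded. So $|\nabla h_n|\ge c>0$ at some point of $\partial A_n$, and hence $|\nabla h_n|\ge c/2$ on a ball of fixed radius about that point. In this ball the normal $\nabla h_n/|\nabla h_n|$ is H\"older continuous, uniformly in $n$. But the normal of $\partial A_n$ varies by order $1/\log n$ over distances of order $1/n$, a contradiction.
\end{proof}

\subsection{Short Correlation Length Limit}

Define $\hat R_\tau=\tau^{-(s-3/2)\gamma}R_\tau$ and
\[
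  c_1=\Bigl(\frac1{2\pi}\int_\R\frac{\xi^2\ud\xi}{(1+\xi^2)^s}\Bigr)^{-1},\qquad
  c_*=\frac1\gamma(\beta\kappa)^{\gamma/\beta}c_1^{\gamma/2}.
\]

\begin{theorem}\label{t:per}
Let Assumption~\ref{a:main} hold.
\begin{itemize}
\item[i)] There is $c=c(d,s)>0$ such that $\hat R_\tau(A)\ge c\Per(A)^{1+\gamma}$ for all $\tau$ and $A$.
\item[ii)] If $A_\tau\to A$ as $\tau\to\infty$, then $\liminf\hat R_\tau(A_\tau)\ge c_*\Per(A)^{1+\gamma}$.
\item[iii)] If $A$ is smooth, then $\hat R_\tau(A)\to c_*\Per(A)^{1+\gamma}$ as $\tau\to\infty$.
\end{itemize}
Consequently $\hat R_\tau$ $\Gamma$-converges on $\cX$ to $c_*\Per^{1+\gamma}$.
\end{theorem}

Before the proof we remove the amplitude of $h$. Replacing $h$ by $xh$ in Definition~\ref{d:R} and minimising over $x>0$ gives, for $0<\Per(A)<\infty$,
\begin{equation}\label{e:S}
  \hat R_\tau(A)=\frac1\gamma(\beta\kappa)^{\gamma/\beta}S_\tau(A)^\gamma,\qquad
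  S_\tau(A)=\inf_h\,\tau^{3/2-s}\|h\|_{s,\tau}\,I(A,h)^{1/q},
\end{equation}
where the infimum is over admissible $h\ne0$. Since $\gamma(1/2+1/q)=1+\gamma$, we have to compare $S_\tau$ with $\sqrt{c_1}\Per^{1/2+1/q}$.

We also note that, for a function $a\ge0$ on a measure space of total mass $P$, H\"older's inequality gives
\begin{equation}\label{e:holder}
  P^{1/2+1/q}\le\Bigl(\int a^2\Bigr)^{1/2}\Bigl(\int a^{-q}\Bigr)^{1/q}
\end{equation}
whenever both integrals are finite. Finally, the Cauchy-Schwarz inequality on the Fourier side shows that for functions $\phi$ on $\R$
\begin{equation}\label{e:1d}
  c_1\sup|\phi'|^2\le\tau^{3-2s}\|\phi\|_{s,\tau}^2 .
\end{equation}

\begin{proof}({\em of Theorem~\ref{t:per}})
i) We may assume that $0<\Per(A)<\infty$. Let $h$ be admissible. Since $s>2$, the vector field $|\nabla h|\nabla h$ is continuous and belongs to $W^{1,1}$. The Gauss-Green formula gives
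\[
  \int_{\partial^*A}|\nabla h|^2\ud\cH^m\le C\|\nabla h\|_{L^2}\|\nabla^2h\|_{L^2}\le C\tau^{3-2s}\|h\|_{s,\tau}^2 .
\]
Now use \eqref{e:holder} with $a=|\nabla h|$, and then \eqref{e:S}.

ii) We may assume that $\hat R_\tau(A_\tau)$ is bounded and that $\Per(A)>0$. By part i), $\Per(A)<\infty$. For a framed cube $B_i$, let $D_i$ be the set of $x'\in Q_i$ such that the segment $\{x'\}\times[-r_i,r_i]$ meets both $A$ and its complement in positive length. Define $D_i^\tau$ in the same way for $A_\tau$. Convergence in $\cX$ implies that $\liminf|D_i^\tau|\ge|D_i|$.

At points of $\partial^*A$ the set $A$ blows up to a half-space. So, given $\omega>0$, there are finitely many disjoint framed cubes with $\sum_i|D_i|\ge\Per(A)-\omega$.

Let $h$ be admissible for $A_\tau$ with $I(A_\tau,h)<\infty$. Put $a_i(x')=\sup_{|x_d|\le r_i}|\partial_{e_i}h(x',x_d)|$, where $e_i$ is the last axis of $B_i$. For almost every $x'\in D_i^\tau$ the segment above $x'$ meets $\partial^*A_\tau$ \cite[Theorem 3.108]{AFP00}. At such a point $|\partial_{e_i}h|=|\nabla h|\,|n\cdot e_i|$. Since $q<1$,
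\[
  |\nabla h|^{-q}=|\partial_{e_i}h|^{-q}|n\cdot e_i|^q\ge a_i^{-q}\,|n\cdot e_i|
\]
wherever $\partial_{e_i}h\neq0$. The area formula for the projection along $e_i$ therefore gives
\[
  I(A_\tau,h)\ge\sum_i\int_{D_i^\tau}a_i^{-q}\ud x' .
\]
Take fixed cut-offs $\chi_i$ with disjoint supports and $\chi_i=1$ near $B_i$. Apply \eqref{e:1d} to $\chi_ih$ on each line. Using $(\tau^2+\xi_d^2)^s\le(\tau^2+|\xi|^2)^s$ and then Lemma~\ref{l:loc}, we obtain
\[
  c_1\sum_i\int_{Q_i}a_i^2\ud x'\le\tau^{3-2s}\sum_i\|\chi_ih\|_{s,\tau}^2\le(1+o(1))\,\tau^{3-2s}\|h\|_{s,\tau}^2,
\]
uniformly in $h$. By \eqref{e:holder}, $\liminf S_\tau(A_\tau)\ge\sqrt{c_1}(\Per(A)-\omega)^{1/2+1/q}$. Now let $\omega\to0$.

iii) The case $\Per(A)=0$ is trivial. Otherwise let $K(r)=\int\e^{i\xi r}(1+\xi^2)^{-s}\ud\xi$ and $G_0=K'/K''(0)$. Then $G_0'(0)=1$ and $\|G_0\|_{s,1}^2=c_1$. As $K$ is a mixture of centred Gaussian densities, $rG_0(r)\ge0$. This sign property is preserved by convolution with a centred Gaussian density and by multiplication with a non-negative cut-off. So for any $\omega>0$ there is $G\in C_c^\infty(\R)$ with
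\[
  rG(r)\ge0,\qquad G'(0)=1,\qquad\|G\|_{s,1}^2\le c_1+\omega .
\]

Let $b$ be the signed distance to $\partial A$, positive in $A$, and put $h_\tau=\tau^{-1}G(\tau b)$. For large $\tau$ this function is smooth and admissible, and $I(A,h_\tau)=\Per(A)$.

To compute its norm, fix an integer $k>s$ and put $f=(1-\partial_r^2)^kG$. Then, uniformly on $\T^d$,
\[
  (1-\tau^{-2}\Delta)^kh_\tau=\tau^{-1}\bigl(f(\tau b)+O(\tau^{-1})\bigr).
\]
The operator $(1-\tau^{-2}\Delta)^{s-k}$ acts by $v\mapsto\bbE\,v(\cdot+Z/\tau)$, where $Z$ is a random vector with characteristic function $(1+|\xi|^2)^{s-k}$. For $x\in\partial A$ we have $\tau b(x+(rn+Z)/\tau)\to r+Z\cdot n$. Integrating in tubular coordinates and using dominated convergence, we find that
\begin{align*}
  \tau^{3-2s}\|h_\tau\|_{s,\tau}^2&=\tau^3\bigl\langle h_\tau,(1-\tau^{-2}\Delta)^sh_\tau\bigr\rangle_{L^2}\\
  &\to\Per(A)\int_\R G(r)\,\bbE f(r+Z_1)\ud r=\Per(A)\,\|G\|_{s,1}^2 .
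\end{align*}
Thus $\limsup S_\tau(A)\le\sqrt{c_1+\omega}\,\Per(A)^{1/2+1/q}$. Together with part ii), this proves iii).

Every set of finite perimeter is a limit of smooth sets with convergent perimeters \cite{Ma12}. A diagonal argument then gives the $\Gamma$-convergence.
\end{proof}

\section{Application to Binary Inversion}\label{s:app}

As in \cite{DDEHS20}, suppose that a set $A$ is to be recovered from data
\[
  y=\mathcal K(1_A-1_{A^c})+\vartheta\zeta .
\]
Here $\mathcal K\colon L^1(\T^d)\to\R^J$ is bounded and linear, $\zeta$ is a standard Gaussian vector, and $\vartheta>0$ is the noise level. We keep $y$ fixed. The posterior on $\cX$ is given by
\[
  \frac{\mathrm{d}\pi^\vartheta}{\mathrm{d}\pi_0}(A)\propto\exp\bigl(-\vartheta^{-2}\Phi(A)\bigr),\qquad
  \Phi(A)=\frac12\bigl|y-\mathcal K(1_A-1_{A^c})\bigr|^2 .
\]
We use only that $\Phi$ is bounded and uniformly continuous on $\cX$. The results therefore also cover nonlinear forward maps with this property. The following definition adapts that of \cite{DLSV13} to the space of shapes, and does not require the supremum to be attained.

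\begin{defn}
A set $A_\eps\in\cX$ is a \emph{MAP shape at resolution $\eps$} if
\[
  \pi^\vartheta\bigl(B^\eps(A_\eps)\bigr)\ge\frac12\sup_{A\in\cX}\pi^\vartheta\bigl(B^\eps(A)\bigr).
\]
\end{defn}

\begin{theorem}\label{t:MAP}
Let Assumption~\ref{a:main} hold, and let $A_\eps$ be MAP shapes at resolution $\eps$.
\begin{itemize}
\item[i)] Fix $\tau$ and $\vartheta$. Every sequence $\eps\to0$ has a subsequence along which $A_\eps$ converges to $\emptyset$ or to $\T^d$.
\item[ii)] Fix $\tau$, and link the resolution to the noise by $\eps=\tau^{s-3/2}\vartheta^{2/\gamma}$. Every sequence $\vartheta\to0$ has a subsequence along which $A_\eps$ converges. Any limit $A^\tau$ satisfies
\begin{equation}\label{e:min}
  \Phi(A^\tau)+\hat R_\tau(A^\tau)\le\Phi(A)+\hat R_\tau(A)\qquad\text{for all smooth }A .
\end{equation}
\item[iii)] Choose such a limit $A^\tau$ for each $\tau$. Every sequence $\tau\to\infty$ has a subsequence along which $A^\tau$ converges. Any limit minimises
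\begin{equation}\label{e:final}
  \Phi(A)+c_*\Per(A)^{1+\gamma}
\end{equation}
over all $A\in\cX$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $a=\eps^\gamma\vartheta^{-2}$. Then $a\to0$ in case i), and $a=\tau^{(s-3/2)\gamma}$ in case ii). The oscillation of $\Phi$ on balls of radius $\eps$ tends to zero uniformly. So the definition of $A_\eps$ implies that, for every $A$,
\[
  a\Phi(A_\eps)+F_\eps(A_\eps)\le a\Phi(A)+F_\eps(A)+o(1).
\]
Taking $A=\emptyset$ shows that $F_\eps(A_\eps)$ is bounded, and Theorem~\ref{t:ball}(i) gives a convergent subsequence.

In case i) we even have $F_\eps(A_\eps)\to0$. By Theorems~\ref{t:ball}(ii) and~\ref{t:per}(i), the limit has perimeter zero. In case ii), parts (ii) and (iii) of Theorem~\ref{t:ball} give \eqref{e:min} after division by $a$.

For iii), take $A=\emptyset$ in \eqref{e:min}. Theorem~\ref{t:per}(i) then bounds $\Per(A^\tau)$, which gives compactness. By parts (ii) and (iii) of that theorem, the value of \eqref{e:final} at any limit is at most its value at each smooth set. Approximation by smooth sets extends the comparison to all of $\cX$.
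\end{proof}

\begin{remark}
Part i) shows that, when the noise is held fixed, the most probable small balls ignore the data. This remains so even though the redundancy of the level set function has been removed. The scaling in part ii) is the one at which prior and likelihood compete. Multiplying the radius by a constant $b$ replaces $c_*$ by $b^{-\gamma}c_*$, so the resolution acts as the regularisation parameter. Every minimiser of \eqref{e:final} minimises $\Phi$ among the sets whose perimeter does not exceed its own. In this sense the level set prior performs perimeter regularisation.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKRT24} B.~M. Afkham, K. Knudsen, A.~K. Rasmussen and T. Tarvainen, \emph{A Bayesian approach for consistent reconstruction of inclusions}, arXiv:2308.13673.

\bibitem{AFP00} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

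\bibitem{BGT87} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BIV00} T. Bodineau, D. Ioffe and Y. Velenik, \emph{Rigorous probabilistic analysis of equilibrium crystal shapes}, J. Math. Phys., 41 (2000).

\bibitem{Bo98} V.~I. Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.

\bibitem{Br98} A. Braides, \emph{Approximation of Free-Discontinuity Problems}, Lecture Notes in Math. 1694, Springer, 1998.

\bibitem{DLSV13} M. Dashti, K.~J.~H. Law, A.~M. Stuart and J. Voss, \emph{MAP estimators and their consistency in Bayesian nonparametric inverse problems}, Inverse Problems, 29 (2013).

\bibitem{DDEHS20} O.~R.~A. Dunbar, M.~M. Dunlop, C.~M. Elliott, V.~H. Hoang and A.~M. Stuart, \emph{Reconciling Bayesian and perimeter regularization for binary inversion}, SIAM J. Sci. Comput., 42 (2020); arXiv:1706.01960.

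\bibitem{DIS17} M.~M. Dunlop, M.~A. Iglesias and A.~M. Stuart, \emph{Hierarchical Bayesian level set inversion}, Stat. Comput., 27 (2017); arXiv:1601.03605.

\bibitem{DS16} M.~M. Dunlop and A.~M. Stuart, \emph{MAP estimators for piecewise continuous inversion}, Inverse Problems, 32 (2016); arXiv:1509.03136.

\bibitem{FL07} I. Fonseca and G. Leoni, \emph{Modern Methods in the Calculus of Variations: $L^p$ Spaces}, Springer, 2007.

\bibitem{ILS16} M.~A. Iglesias, Y. Lu and A.~M. Stuart, \emph{A Bayesian level set method for geometric inverse problems}, Interfaces Free Bound., 18 (2016); arXiv:1504.00313.

\bibitem{KLL94} J. Kuelbs, W.~V. Li and W. Linde, \emph{The Gaussian measure of shifted balls}, Probab. Theory Related Fields, 98 (1994).

\bibitem{LS04} M. Lassas and S. Siltanen, \emph{Can one use total variation prior for edge-preserving Bayesian inversion?}, Inverse Problems, 20 (2004).

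\bibitem{LM17} R. Lata{\l}a and D. Matlak, \emph{Royen's proof of the Gaussian correlation inequality}, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2169, Springer, 2017.

\bibitem{Li99} W.~V. Li, \emph{A Gaussian correlation inequality and its applications to small ball probabilities}, Electron. Commun. Probab., 4 (1999).

\bibitem{LL05} M.~A. Lifshits and W. Linde, \emph{Small deviations of weighted fractional processes and average non-linear approximation}, Trans. Amer. Math. Soc., 357 (2005).

\bibitem{LLS06} M.~A. Lifshits, W. Linde and Z. Shi, \emph{Small deviations of Gaussian random fields in $L_q$-spaces}, Electron. J. Probab., 11 (2006); arXiv:math/0605417.

\bibitem{LSi05} M.~A. Lifshits and T. Simon, \emph{Small deviations for fractional stable processes}, Ann. Inst. H. Poincar\'e Probab. Statist., 41 (2005).

\bibitem{Ma12} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

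\bibitem{Ro14} T. Royen, \emph{A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions}, Far East J. Theor. Stat., 48 (2014).

\bibitem{VZ08} A.~W. van der Vaart and J.~H. van Zanten, \emph{Rates of contraction of posterior distributions based on Gaussian process priors}, Ann. Statist., 36 (2008).

\end{thebibliography}

\end{document}
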